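\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{threshold_thm}{Threshold Theorem~\ref{threshold_theorem}}
\newtheorem*{stability_thm}{Stability Theorem~\ref{stability_theorem}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\M{\mathcal M}
\def\T{\mathcal T}
\def\scl{\textnormal{scl}}
\def\rot{\textnormal{rot}}
\def\area{\textnormal{area}}
\def\PSL{\textnormal{PSL}}
\def\til{\widetilde}

\begin{document}

\title{Sharp stability for immersed surfaces in hyperbolic orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Calegari and Louwsma showed that a hyperbolic element of the modular group, once multiplied by a high power of a parabolic, is represented by a geodesic that virtually bounds an immersed surface. We determine the power needed: it is exactly $\lfloor 3(\ell-1)/2\rfloor$ for the worst word of length $\ell\ge 7$, and of order $\ell/\log \ell$ for a random word. We also prove stability, with a linear bound, in every oriented hyperbolic orbifold with boundary. This removes both the congruence condition and the restriction to one boundary component from theorems of Walker. On the once-punctured torus the optimal bound is $\ell/2+O(1)$.
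\end{abstract}

\maketitle

\section{Introduction}

A closed geodesic in a hyperbolic orbifold {\em virtually bounds} if some finite cover of it, possibly disconnected, is the oriented boundary of a positively immersed surface. Calegari \cite{Calegari_faces} showed that this property picks out a codimension one face of the unit ball of the stable commutator length norm, and that every null-homologous chain acquires it when a large multiple of the boundary is {\em added}. He conjectured (\cite{Calegari_faces}, Conjecture~3.16) that on the once-punctured torus one may instead {\em multiply} by a large power of the boundary.

Calegari and Louwsma \cite{CL} proved the corresponding statement for the modular orbifold $\M$, and for $(2,p,\infty)$-orbifolds. If $X$ is a word of length $\ell$ in the usual generators $R,L$, which begins and ends with $L$ and has $r$ runs of $R$'s, their argument shows that $R^nX$ virtually bounds when $n\ge 3\ell+11r+14$. The strongest later results that we know of are due to Walker \cite{Walker}, and concern orbifolds with one boundary component. In positive genus he proved stability, and with it Calegari's conjecture. For a disk with cone points of orders $o_j$ he proved it for exponents in one residue class modulo $\gcd_j(o_j-1)$. His theorems are stated without a bound on the exponent.

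\medskip

Our first theorem is the optimal form of the theorem of Calegari and Louwsma.

\begin{threshold_thm}
Let $\ell\ge 7$ and $N(\ell)=\lfloor 3(\ell-1)/2\rfloor$. For every word $X\ne R^\ell$ of length $\ell$ and every $n\ge N(\ell)$, the geodesic $R^nX$ virtually bounds in $\M$. For some word $X$ of length $\ell$, it virtually bounds for no smaller $n\ge 0$.
\end{threshold_thm}

Our second theorem covers all orbifolds. Its homological hypothesis is necessary.

\begin{stability_thm}
Let $\Sigma$ be an oriented hyperbolic orbifold with boundary loops $\partial_1,\dots,\partial_k$, where $k\ge1$, and fix a word length on $\pi_1(\Sigma)$. There is a constant $K$ such that every hyperbolic element
$$g=\partial_{i_1}^{n_1}w_1\cdots\partial_{i_s}^{n_s}w_s,\qquad s\ge 1,\qquad \min_j n_j\ge K\bigl(1+\max_j|w_j|\bigr),$$
which vanishes in $H_1(\Sigma;\Q)$ virtually bounds.
\end{stability_thm}

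In particular, if $w$ is rationally null-homologous, then $\partial_1^n\cdots\partial_k^n\,w$ virtually bounds for {\em every} $n\ge K(1+|w|)$ for which it is hyperbolic. All the elements in these theorems therefore satisfy $\scl=\rot/2$. Linear growth is optimal in every orbifold (Remark~\ref{linear_remark}). In the setting of Calegari's conjecture we find the optimal slope as well: $n\ge |w|/2+25$ always suffices, while $n\ge |w|/2-1$ can be necessary (Theorem~\ref{torus_theorem}). We do not determine the best slope for other orbifolds.

We also settle two matters raised by the experiments in \cite{CL}, \S~5. For a random word of length $\ell$ the threshold has order $\ell/\log\ell$, matching the lower bound observed there. And the {\em stuttering} found there, in which $R^nX$ bounds and then ceases to bound as $n$ grows, can last for a number of steps linear in $\ell$.

\medskip

Definitions and a combinatorial test for bounding are in \S~\ref{background_section}. The Threshold Theorem is proved in \S~\ref{proof_section}. General orbifolds and the torus are treated in \S~\ref{generalize_section}, and random words and stuttering in \S~\ref{distribution_section}.

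\section{Background}\label{background_section}

\subsection{Orbifolds}

Our orbifolds $\Sigma$ are connected, oriented, hyperbolic and of finite area, with only cone singularities. They have at least one cusp or geodesic boundary component. Each of these gives a {\em boundary loop}, oriented with $\Sigma$ on its left. Cusps are truncated in topological arguments.

A finite union $C$ of oriented closed geodesics {\em virtually bounds} if there is a compact oriented surface $S$ and an orientation-preserving immersion $S\to\Sigma$, in the orbifold sense, under which $\partial S$ covers $C$ positively, with the same degree over each component. We use the same term for hyperbolic elements and for words representing them.

\subsection{The modular group}

The group $\PSL(2,\Z)=\pi_1(\M)$ acts on the trivalent tree dual to the Farey tessellation. It is the full group of automorphisms of this tree that preserve the cyclic orders at the vertices. Hyperbolic conjugacy classes correspond to cyclic words containing both of the letters
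$$R=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad L=\begin{pmatrix}1&0\\1&1\end{pmatrix},$$
which record the right and left turns of the axis. We write $|X|_R$ and $|X|_L$ for the number of each letter in $X$. The {\em transpose} $X^T$ is obtained by reversing $X$ and exchanging the two letters.

\subsection{Stable commutator length}

For a rationally null-homologous geodesic, the rotation quasimorphism $\rot$ is the enclosed algebraic area divided by $2\pi$. In $\M$ one has $\rot(X)=(|X|_R-|X|_L)/6$. When $\rot(g)>0$, the element $g$ virtually bounds if and only if its stable commutator length satisfies $\scl(g)=\rot(g)/2$; see \cite{Calegari_faces}, \S~3.3 and \cite{CL}, \S~2.3. Our proofs do not use this equivalence.

\subsection{Fatgraphs}

A {\em fatgraph} is a finite graph with a cyclic order on the half-edges at each vertex. It thickens to an oriented surface, whose boundary components are its {\em faces}. A face passes through a cyclic sequence of {\em corners}, always taking the rightmost available edge.

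Suppose $\Sigma$ is a surface with spine $Y$. A {\em fatgraph over $Y$} is a finite graph $Z$ with an immersion $Z\to Y$ and the induced cyclic orders, such that all vertices have valence at least $2$ and no component is a circle.

A {\em modular fatgraph} has vertices of valence $2$ and $3$, no circle components, and labelled corners. The labels are $R,R,R$ at a trivalent vertex and $R,L$ at a bivalent one. The two corners at a bivalent vertex are {\em opposite}. If consecutive corners of a face lie at bivalent vertices and read $v$, then the opposite corners read $v^T$.

The next lemma is standard; compare the cyclic fatgraphs of \cite{Walker}, \S~3.

\begin{lemma}\label{fatgraph_lemma}
\begin{enumerate}
\item Let $C$ be a finite union of cyclically reduced loops in $Y$, representing hyperbolic elements. Then $C$ virtually bounds if and only if the faces of some fatgraph over $Y$ cover $C$ with constant positive degree.
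\item A cyclic word $W$ containing both letters virtually bounds in $\M$ if and only if all faces of some nonempty modular fatgraph read powers of $W$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\T\subset\til\Sigma$ be the universal cover of $Y$ in case (1), and the trivalent tree in case (2). Let $Z$ be a component of a fatgraph as in the statement. Its universal cover embeds in $\T$, preserving cyclic orders and, in case (2), turning as the labels prescribe. The embedding is equivariant for an isomorphism of $\pi_1(Z)$ with a nonabelian free subgroup $G$ of $\pi_1(\Sigma)$. So $Z$ is a spine of $\til\Sigma/G$. The convex core of $\til\Sigma/G$ is then a compact surface, immersed in $\Sigma$, whose boundary consists of the geodesics homotopic to the faces of $Z$.

Conversely, each component of an immersed surface with geodesic boundary inherits a hyperbolic metric, and its universal cover develops onto a convex set. It is therefore the convex core of $\til\Sigma/G$ for a nonabelian free subgroup $G$. The quotient by $G$ of the minimal $G$-invariant subtree of $\T$ is the required fatgraph.
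\end{proof}

Taking mirror images shows that it does not matter in which direction words are read in (2). We read from left to right.

When constructing modular fatgraphs we also allow univalent vertices, called {\em tips}. The corner at a tip is either blank or labelled $R$. Regard these as cone points of orders $2$ and $3$ respectively, pass to a finite torsion-free cover, and erase the blank vertices. The result is a modular fatgraph whose faces read powers of the original faces, provided each original component has a trivalent vertex or a labelled tip.

\section{Proof of the threshold theorem}\label{proof_section}

\begin{theorem}[Threshold theorem]\label{threshold_theorem}
Let $\ell\ge 7$ and $N(\ell)=\lfloor 3(\ell-1)/2\rfloor$. For every word $X\ne R^\ell$ of length $\ell$ and every $n\ge N(\ell)$, the geodesic $R^nX$ virtually bounds in $\M$. For some word $X$ of length $\ell$, it virtually bounds for no smaller $n\ge0$.
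\end{theorem}

As in \cite{CL}, we place the runs of $L$'s against the long run of $R$'s, and dispose of what remains by folding at cone points. The gain comes from doing so without leaving gaps.

\subsection{Foldable words}

The {\em foldable} words are those generated by the following rules:
\begin{enumerate}
\item[(F1)] the empty word and $R$ are foldable;
\item[(F2)] if $u$ is foldable, so are $RuL$ and $LuR$;
\item[(F3)] if $u$ and $v$ are foldable, so is $RuRvR$.
\end{enumerate}
By (F2), the words $(RL)^j$ and $(LR)^j$ are foldable. By (F3), so are $R^3$, $R^4$ and $R^5$, and $R^{j+3}$ is foldable whenever $R^j$ is. Hence $R^j$ is foldable for all $j\ne2$.

\begin{lemma}\label{fold_lemma}
If $u$ and $v$ are foldable and $|uv|_R>|uv|_L>0$, then $uv$ virtually bounds.
\end{lemma}

\begin{proof}
Every foldable word is read around a planar tree with tips, starting and ending at a blank tip, the {\em root}. For (F1) take a single edge. For (F2) make the old root bivalent by attaching a new root edge. For (F3) join two roots and a new root edge at a trivalent vertex. Fusing the root edges of the trees for $u$ and $v$ gives a tree whose one face reads $uv$. The excess of $R$'s forces a trivalent vertex or a labelled tip, so Lemma~\ref{fatgraph_lemma} applies.
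\end{proof}

\subsection{The upper bound}

\begin{proposition}\label{upper_proposition}
Let $X=L^{b_0}R^{a_1}L^{b_1}\cdots R^{a_r}L^{b_r}$, with $r\ge 0$ and positive exponents. If $n\ge |X|_L+2r$ and $n>|X|_L$, then $R^nX$ virtually bounds.
\end{proposition}

\begin{proof}
For each $a\ge1$ there is $c(a)\in\{1,2\}$ such that $R^{c(a)}uR^a$ is foldable whenever $u$ is. For $a=1$, apply (F3) to the empty word and $u$ to get $R^2uR$. For $a\ne1,4$, apply (F3) to $u$ and $R^{a-2}$ to get $RuR^a$. For $a=4$, use the case $a=2$ twice.

Put $c=|X|_L+\sum_i c(a_i)\le n$. Working through $X$ from left to right, with (F2) for each $L$, we find that $R^cuX$ is foldable whenever $u$ is. Write $n-c=j+j'$ with $j,j'\ge 0$ both different from $2$. Then $R^nX=R^{j'}\cdot R^cR^jX$ is a product of two foldable words.
\end{proof}

\begin{example}
Take $X=L^2RL$, so that $c=5$. Starting from $R$ we obtain in turn the foldable words $R^3L^2$, $R^5L^2R$ and $R^6L^2RL$. Hence $R^7X$ virtually bounds. The tree has tips of orders $2,3,3$, as does the orbifold built for this word in \cite{CL}.
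\end{example}

Now let $X$ and $n$ be as in the first assertion of Theorem~\ref{threshold_theorem}. Note that $n>\ell$. Any $R$'s at the ends of $X$ can be moved into $R^n$. Let $r$ be the number of other runs of $R$'s in $X$, so that $|X|_L\ge r+1$ and $\ell\ge |X|_L+r$.

If $\ell\ge 2r+3$, then $|X|_L+2r\le \ell+r\le 3(\ell-1)/2$, and Proposition~\ref{upper_proposition} applies. It also applies if $\ell=2r+2$ and $|X|_L=r+1$, since then $N(\ell)=3r+1$. Two cases remain, and $n\ge9$ in both.
\begin{enumerate}
\item $X=(LR)^rL$. Then $R^nX=R^{n-1}\cdot(RL)^{r+1}$.
\item $X=(LR)^iL^2(RL)^j$ with $i+j=r$. The word $u=R^2(LR)^iL^2$ is foldable, and $R^nX$ is a cyclic permutation of $R^{n-5}\cdot RuR(LR)^jR$.
\end{enumerate}
In each case both factors are foldable, which proves the first assertion.

\subsection{The lower bound}

\begin{proposition}\label{lower_proposition}
Let $X=L^{b_0}RL^{b_1}\cdots RL^{b_r}$, with $r\ge1$, all $b_i\ge 1$, and $b_0,b_r\ge2$. For $n\ge 0$, the word $R^nX$ virtually bounds if and only if $n\ge |X|_L+2r$.
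\end{proposition}

\begin{proof}
Sufficiency has been shown. Let $Z$ be a modular fatgraph whose faces contain $d$ copies of $R^nX$ in all. Call the letters $R$ in $X$ {\em isolated}. Since $b_0,b_r\ge2$, both $R$'s in any subword $RLR$ of the cyclic word are isolated.

Suppose a bivalent vertex carries an isolated $R$. Then one side reads $LRL$ there, so the two neighboring vertices are bivalent and the other side reads $RLR$. Thus both neighbors also carry isolated $R$'s. Continuing, we find a circle component, which is impossible.

So isolated letters lie at trivalent vertices. No two lie at the same vertex: they would flank a common edge, and both corners at its far end would be $L$'s. Consequently each isolated letter shares its vertex with two letters from copies of $R^n$, and each $L$ shares its vertex with one. Therefore $dn\ge 2dr+d|X|_L$.
\end{proof}

Take $b_r=2$ and $b_i=1$ for $0<i<r$. With $b_0=2$ the length is $\ell=2r+3$ and the threshold is $3r+3$. With $b_0=3$ the length is $\ell=2r+4$ and the threshold is $3r+4$. Both thresholds equal $N(\ell)$. This completes the proof of Theorem~\ref{threshold_theorem}.

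\section{Generalizations}\label{generalize_section}

\subsection{Arbitrary orbifolds}

\begin{theorem}[Stability theorem]\label{stability_theorem}
Let $\partial_1,\dots,\partial_k\in\pi_1(\Sigma)$ represent the boundary loops of $\Sigma$, and fix a word length on $\pi_1(\Sigma)$. There is a constant $K$ such that every hyperbolic element
$$g=\partial_{i_1}^{n_1}w_1\cdots\partial_{i_s}^{n_s}w_s,\qquad s\ge1,\qquad \min_j n_j\ge K\bigl(1+\max_j|w_j|\bigr),$$
which vanishes in $H_1(\Sigma;\Q)$ virtually bounds.
\end{theorem}

In place of a single fatgraph we construct a rational solution of the gluing equations, in the spirit of the linear programming method of \cite{Calegari_rational}. Congruence conditions then play no role. The cone points are removed by passing to a finite cover, so we begin with surfaces.

Let $Y$ be a trivalent spine of a surface, and let $C$ be a nonempty finite union of cyclically reduced loops in $Y$, representing hyperbolic elements. Regard $C$ as a union of circles mapping to $Y$. We call its edges {\em steps} and its vertices {\em turns}. For an oriented edge $e$ of $Y$, with reverse $\bar e$, let $P_e$ be the set of steps over $e$ and put $N_e=|P_e|$. Then $C$ is null-homologous exactly when $N_e=N_{\bar e}$ for all $e$.

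Suppose that $C$ never makes more than $m$ consecutive left turns, however many times one goes round a component. A turn is {\em deep} if it and the $m+1$ turns on each side of it are right turns. A step is {\em deep} if both its endpoints are.

\begin{proposition}\label{criterion}
If $C$ is null-homologous, and for every $e$ at least $\frac9{10}N_e$ of the steps in $P_e$ are deep, then $C$ virtually bounds.
\end{proposition}

\subsection{Strips and triangles}

A {\em strip} is an unordered pair of subpaths of $C$, its {\em sides}, which begin and end at right turns and traverse the same nontrivial path of $Y$ in opposite directions. It has two {\em ends}. Each end is an ordered pair $(x,y)$, where $x$ is the first turn of one side and $y$ is the last turn of the other.

The right turns over a vertex of $Y$ fall into three classes $A_1,A_2,A_3$, one for each corner. Number them modulo $3$ so that turns in $A_{i+1}$ arrive by the half-edge along which turns in $A_i$ leave. Every end of a strip lies in some $A_i\times A_{i+1}$. A {\em triangle} is a triple $(x,y,z)\in A_1\times A_2\times A_3$. It {\em contains} the pairs $(x,y)$, $(y,z)$ and $(z,x)$.

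\begin{lemma}\label{assembly_lemma}
Suppose finitely many strips and triangles have nonnegative rational weights such that, counting with multiplicity,
\begin{enumerate}
\item the strips through each step have total weight $1$; and
\item for each pair $(x,y)$, the total weight $H(x,y)$ of strips with that end equals the total weight of triangles containing it.
\end{enumerate}
Then $C$ virtually bounds.
\end{lemma}

\begin{proof}
Multiply the weights by a common denominator $d$, and take that many copies of each piece. Make each triangle a trivalent vertex, and each strip a path. By (2) we can attach the ends of the paths to the vertices, matching pairs. This gives a fatgraph over $Y$. A face which enters a corner $y$ along a side ending at $y$ leaves along a side starting at $y$. So the faces cover $C$, with degree $d$ by (1). Apply Lemma~\ref{fatgraph_lemma}.
\end{proof}

Condition (2) asks for a fractional triangle decomposition of a weighted tripartite graph. Such decompositions of dense unweighted graphs are constructed in \cite{Bowditch_Dukes, Montgomery}. The weighted case that we need has an explicit solution.

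\begin{lemma}\label{triangle_lemma}
Let $A_1,A_2,A_3$ be disjoint finite sets with nonempty subsets $D_i\subset A_i$. For $x\in A_i$ put $u(x)=1/|D_i|$ if $x\in D_i$, and $u(x)=0$ otherwise. Let $H$ be a rational function on $\bigcup_i A_i\times A_{i+1}$ such that, for all $x$ and all pairs $(x,y)$,
$$\rho(x):=\sum_yH(x,y)=\sum_zH(z,x)\in\bigl[\tfrac89,1\bigr],\qquad H(x,y)\ge\tfrac{32}{45}\max\{u(x),u(y)\}.$$
Then there are nonnegative rational weights on $A_1\times A_2\times A_3$ such that the triples containing any pair $(x,y)$ have total weight $H(x,y)$.
\end{lemma}

\begin{proof}
The sum $\Lambda=\sum_{x\in A_i}\rho(x)$ does not depend on $i$. Define
\begin{align*}
T(x,y,z)={}&H(x,y)u(z)+H(y,z)u(x)+H(z,x)u(y)+\Lambda\, u(x)u(y)u(z)\\
&-\rho(x)u(y)u(z)-u(x)\rho(y)u(z)-u(x)u(y)\rho(z).
\end{align*}
Summing over $z$ gives $H(x,y)$, and similarly for the other variables. It remains to show that $T\ge0$.

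If $u$ vanishes at two or more of $x,y,z$, the negative terms vanish. If it vanishes at exactly one, say $x$, then $T\ge(2\cdot\frac{32}{45}-1)u(y)u(z)\ge0$. Suppose it vanishes at none, and put $Q=u(x)u(y)+u(y)u(z)+u(z)u(x)$. Since $\Lambda\ge\frac89|D_i|$ for each $i$, averaging gives $\Lambda\, u(x)u(y)u(z)\ge\frac8{27}Q$. Hence
$$T\ge\bigl(\tfrac{32}{45}+\tfrac8{27}-1\bigr)Q=\tfrac1{135}Q\ge0.\qedhere$$
\end{proof}

\begin{proof}[Proof of Proposition~\ref{criterion}]
If $C$ uses $e$, then it uses $\bar e$, and also the edge reached by turning right after $e$. These two moves act transitively on oriented edges, so every $N_e$ is positive.

A {\em block} is a subpath whose turns, endpoints included, read $RL^jR$ with $j\ge 1$. Each step adjacent to a left turn lies in exactly one block. Call the other steps {\em plain}. We use two kinds of strips.

First, for each block, consider all strips formed by that block and a subpath having only right turns. If there are $\nu$ of them, give each the weight $1/\nu$. Suppose the block contains a step $p\in P_e$. Such a strip is determined by the step of $P_{\bar e}$ facing $p$. Every deep step of $P_{\bar e}$ occurs, because $j\le m$ and a left turn traversed backwards is a right turn. Thus
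$$\tfrac9{10}N_e\le\nu\le N_e.$$
At most $N_e/10$ steps of $P_e$ lie in blocks. A plain step of $P_{\bar e}$ faces each of them in at most one strip, so it has so far received weight at most $1/9$.

Let $1-\sigma(p)$ be the weight so far received by a step $p$. Then $\sigma=0$ on blocks and $\sigma\ge 8/9$ on plain steps. Put $S_e=\sum_{p\in P_e}\sigma(p)$, so that $0<S_e\le N_e$. Every strip uses $e$ and $\bar e$ equally often, so $S_e=S_{\bar e}$. For the second kind of strip, take each pair of plain steps $p\in P_e$ and $q\in P_{\bar e}$, and give it the weight $\sigma(p)\sigma(q)/S_e$. Now condition (1) of Lemma~\ref{assembly_lemma} holds.

To obtain condition (2), we apply Lemma~\ref{triangle_lemma} at each vertex of $Y$, with $D_i$ the set of deep turns in $A_i$. For a right turn $x$, both $\sum_yH(x,y)$ and $\sum_zH(z,x)$ equal $1$ minus the weight of strips having $x$ in the interior of a side. Any such strip is of the first kind and contains a plain step leaving $x$. So this weight is at most $1/9$.

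Now let $x\in A_i$ and $y\in D_{i+1}$, and suppose $x$ leaves along $e$. If the step leaving $x$ is plain, a strip of the second kind gives $H(x,y)\ge(\frac89)^2/N_e$. Otherwise a block starts at $x$, and since $y$ is deep, a strip of the first kind gives $H(x,y)\ge1/N_e$. Each deep step over $\bar e$ ends in $D_{i+1}$, so $|D_{i+1}|\ge\frac9{10}N_e$. In either case
$$H(x,y)\ge\tfrac{64}{81}\cdot\tfrac9{10}\,u(y)=\tfrac{32}{45}\,u(y).$$
The same argument, applied to the step entering $y$, gives $H(x,y)\ge\frac{32}{45}u(x)$ for $x\in D_i$ and arbitrary $y\in A_{i+1}$. Lemmas~\ref{triangle_lemma} and~\ref{assembly_lemma} finish the proof.
\end{proof}

\subsection{Proof of the stability theorem}

Fix a cover $\Sigma'\to\Sigma$ of finite degree $d$ in which $\Sigma'$ is a surface. Fix a trivalent spine $Y$ of $\Sigma'$, with $E$ oriented edges, and put $M=E(2E+90)$. Let $C$ be the full preimage of a loop representing $g$. It is rationally null-homologous, by transfer. It suffices to show that $C$ virtually bounds in $\Sigma'$.

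Apart from pieces of bounded length at its ends, each lift of $\partial_i^n$ makes at least $\lfloor n/d\rfloor$ positive circuits of a boundary loop of $\Sigma'$. Such a circuit deforms to a loop in $Y$ with only right turns. So there is an integer $A\ge 1$, independent of $g$, with the following property. Put $h=A(1+\max_j|w_j|)$ and $t=ds$. Then $C$ is homotopic to a union of loops in $Y$ in which $t$ {\em short} paths alternate with $t$ {\em long} paths. The short paths have length at most $h$. The long paths turn only right, and have length at least $\lfloor\min_jn_j/d\rfloor$. Choose $K$ so that this is at least $(M+4)h$.

Now reduce these loops cyclically. A short path cancels at most $h$ edges of its neighbors. If it disappears, at most one further edge cancels from each of the two long paths, since a path of two edges cannot turn right in both directions. Afterwards, then, $C$ has the same form, with long paths of length at least $Mh$.

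Left turns occur only at vertices of the short paths. Hence there are at most $2ht$ of them, and we may take $m=h+1$. The number of steps that are not deep is at most $t(h+2(m+2))\le 9ht$.

If $e'$ is reached by turning right after $e$, then $|N_e-N_{e'}|\le2ht$. Also $N_e=N_{\bar e}$, and any two oriented edges are related by fewer than $E$ of these moves. The largest $N_e$ is at least $Mht/E$, so
$$N_e\ge(M/E-2E)\,ht=90ht\quad\text{for every }e.$$
Proposition~\ref{criterion} applies, and Theorem~\ref{stability_theorem} is proved.

\begin{remark}\label{linear_remark}
A linear bound is needed in every $\Sigma$. Put $\delta_n=\partial_1^n\cdots\partial_k^n$, fix $v$ outside the subgroups $\langle\partial_i\rangle$, and let $w=v\delta_m^{-1}v^{-1}$. Then $|w|=O(m)$. Since $\rot$ is a homogeneous quasimorphism,
$$\rot(\delta_nw)=(n-m)\,\area(\Sigma)/2\pi+O(1).$$
A geodesic that virtually bounds encloses positive area, so this requires $n\ge m-O(1)$.
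\end{remark}

\subsection{The once-punctured torus}

Let $F=\langle a,b\rangle$ be the fundamental group of a torus with one geodesic boundary component, whose boundary loop is $\delta=[a,b]=aba^{-1}b^{-1}$. We measure length in $a$ and $b$.

\begin{theorem}\label{torus_theorem}
If $w\in[F,F]$ and $n\ge|w|/2+25$, then $\delta^nw$ virtually bounds. If $w=[a^m,b^m]^{-1}$ with $m\ge2$, then $\delta^nw$ does not virtually bound for $1\le n<|w|/2-1$.
\end{theorem}

\begin{proof}
Let $Y$ be the rose. In a fatgraph over $Y$ each corner is a right, straight or left turn. Give these the angles $1$, $2$ and $3$, so that the angles at each vertex sum to $4$.

We prove the second assertion first. The cyclic reduction of $\delta^nw$ has $4n-3$ right turns, $4m-6$ straight turns and $5$ left turns. No right turn is next to a straight one. If two straight corners shared a vertex, the same would therefore hold at both neighboring vertices, and we would find a circle component. So each straight turn shares its vertex with two right turns, and each left turn with one. This gives $4n-3\ge 2(4m-6)+5$, that is, $n\ge2m-1$.

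For the first assertion, remove copies of $\delta^{-1}$ from the ends of the reduced word $w$ and absorb them in $\delta^n$. So we may assume that $w$ neither begins nor ends with $\delta^{-1}$. Then at most three letters cancel at each end of $w$ in the cyclic word $\delta^3w$. A nontrivial $w$ cannot cancel completely, since a proper prefix and a proper suffix of $\delta^{-1}$ have null-homologous product only if that product is trivial or $\delta^{-1}$. Thus the middle copy of $\delta$ survives in the cyclic reduction $W$ of $\delta^3w$.

\smallskip
{\em Step 1: a fatgraph with faces $W$ and powers of $\delta$.}
Number the four directions counterclockwise by $\Z/4\Z$. Let $N_i$ be the number of steps of $W$ in direction $i$, and let $r_i,s_i,l_i$ count the right, straight and left turns that follow them. The sequence of directions is a closed walk on $\Z/4\Z$, so $\varrho=r_i-l_{i-1}$ is independent of $i$.

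Take a circle reading $W$ along its right side. At each vertex add, as loose {\em teeth}, all the unused half-edges of $Y$ on its left side. The number of teeth in direction $i$ is $s_{i-1}+r_{i-1}+r_i=N_{i-1}+\varrho$. As $W$ is null-homologous, opposite directions have equally many teeth. There are $2|W|+4\varrho$ corners on the left, all of angle $1$.

If $\varrho>0$, then for each of $i=0,2$ choose $\varrho$ right turns out of direction $i$ that are not followed by a left turn. This is possible because $r_i-l_{i-1}=\varrho$. Match the turns chosen for $i=0$ with those chosen for $i=2$. For each matched pair, delete their teeth and identify the two vertices. This removes one tooth in each direction, and four left corners.

In all cases at most $2|W|$ left corners remain. Join opposite teeth in pairs. We obtain a fatgraph $Z_0$ over $Y$ with one face $W$, and with other faces reading powers of $\delta$, of total exponent $D\le|W|/2\le |w|/2+6$.

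Each of these other faces runs along an edge made from teeth. Indeed, otherwise it would visit only left turns of $W$ and identified vertices. It cannot visit only left turns. But from an identified vertex it runs along a step following a chosen turn, and the other endpoint of that step has a tooth.

\smallskip
{\em Step 2: merging the faces.}
Let $Y'\to Y$ be the double cover given by $a,b\mapsto1\in\Z/2\Z$. It has four edges and two faces, black and white. Each face reads $\delta$, and each edge separates the two. Let $Z$ be the induced double cover of $Z_0$. It has black and white faces reading powers of $\delta$, with total exponent $D$ in each color. It also has two faces $W$. The middle copy of $\delta$ runs round the black face of $Y'$ in one of them, and round the white face in the other. Color them accordingly.

Fix an edge $e$ of $Y'$, and mark the step over $e$ in each of these two middle copies. Call an edge of $Z$ {\em free} if neither side is an unmarked step of $W$. Every face has a free edge, and every free edge separates a black face from a white one.

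Consider the free edges over one edge of $Y'$. First return along black faces and along white faces defines permutations $\alpha$ and $\beta$ of this set. Cut these edges at their midpoints and reglue by a permutation $\pi$. The graph is still immersed in $Y'$, and the pair $(\alpha,\beta)$ becomes $(\alpha\pi,\pi^{-1}\beta)$.

Suppose $\alpha$ has at least three cycles. Pick a point in each of three of them. Both $3$-cycles $\pi$ on these points reduce the number of cycles of $\alpha$ by two, and at least one does not increase the number of cycles of $\beta$. The same holds with the colors exchanged. After finitely many regluings, therefore, at most four faces meet the free edges over each edge of $Y'$. So there are at most $16$ faces.

We can also {\em insert} a copy of $Y'$ at a free edge, by cutting that edge and the corresponding edge of $Y'$ and regluing crosswise. This adds one copy of $\delta$ to each of the two adjacent faces, and gives each a free edge over $e$. For any $J\ge16$, make $J$ insertions so that every face has a free edge over $e$.

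The Euler characteristic of $Z$ was even, and these operations preserve its parity. So the number of faces is even, and the product $\alpha\beta$ associated to $e$ is an even permutation. Every even permutation of a finite set is a product of two cyclic permutations of the whole set \cite{Bertram}. One more regluing therefore leaves exactly one face of each color. Each reads $W$ with $D+J$ copies of $\delta$ inserted at the marked step, and so represents $\delta^{3+D+J}w$. Every exponent $n\ge|w|/2+25$ arises in this way, and Lemma~\ref{fatgraph_lemma} applies.
\end{proof}

\section{Distribution and stuttering}\label{distribution_section}

We return to the modular orbifold.

\subsection{The threshold of a random word}

\begin{theorem}\label{random_theorem}
There are constants $c_1,c_2>0$ with the following property. Let $X$ be a uniformly random word of length $\ell$. With probability tending to $1$ as $\ell\to\infty$, the word $R^nX$ virtually bounds for all $n\ge c_2\ell/\log\ell$, and for no $n$ with $0\le n\le c_1\ell/\log\ell$.
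\end{theorem}

The lower bound was deduced in \cite{CL}, \S~5.1 from work of Calegari and Maher \cite{Calegari_Maher}; we include a direct proof. For the upper bound we glue subwords of logarithmic length to their transposes. Gluing of this kind is used to estimate $\scl$ in \cite{Calegari_Maher, Calegari_Walker}. Here the additional difficulty is to keep the surface immersed.

\begin{lemma}\label{pairing_lemma}
Suppose $X\ne R^{|X|}$ contains disjoint subwords $Ru_iR$ and $Ru_i^TR$ for $1\le i\le t$, in any order, with a further letter $R$ somewhere between each two consecutive ones. Let $\ell'$ be the number of letters of $X$ outside the $u_i$ and $u_i^T$. Then $R^nX$ virtually bounds for all $n\ge4\ell'+3$.
\end{lemma}

\begin{proof}
Take a path with one interior vertex for each letter, reading $X$ along its right side and ending in two blank tips. At each $R$ attach a tooth on the left, also ending in a blank tip. Label all other corners on the left by $R$.

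For each $i$, remove the teeth along $Ru_iR$ and $Ru_i^TR$, and glue these two subpaths along their left sides, in opposite directions. Their interior vertices become bivalent vertices with opposite labels. Each pair of end vertices becomes a trivalent vertex, whose new corner we label $R$.

At most $2\ell'$ labelled corners remain on the left. One face reads $X$ followed by a power of $R$. Every other face reads only $R$'s, and contains the left side of an arc between two consecutive glued subpaths. So there are at most $2t$ other faces, and each has a tooth.

Merge these faces into the first, one at a time, as follows. Replace the tip at the end of the path by a trivalent vertex. Let one of its new edges end in a blank tip, which becomes the end of the path, and fuse the other with a tooth of the face to be merged. Each merger adds three $R$'s. As $4t\le\ell'$, we reach a single face $XR^{n_0}$ with $n_0\le2\ell'+6t\le4\ell'$. Finally, attach at the end of the path the tree of the foldable word $R^{n-n_0}$.
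\end{proof}

\begin{proof}[Proof of Theorem~\ref{random_theorem}]
For the lower bound put $\lambda=\lceil5\log_2\ell\rceil$. Two given subwords of $X$ of length $\lambda$ are transposes with probability at most $2^{-\lambda/2}$, even if they overlap. So with probability tending to $1$, no two are transposes, $X$ does not contain $L^\lambda$, and $|X|_R-|X|_L\le\ell^{2/3}$. Assume this.

Let $Z$ be a modular fatgraph whose faces contain $d$ copies of $R^nX$. Suppose that $3\lambda$ consecutive letters of a copy of $X$ lie at bivalent vertices. The opposite word splits into at most three pieces, each within a copy of $X$ or of $R^n$. One piece has length at least $\lambda$, contrary to our assumptions. Hence at least $d\lfloor\ell/3\lambda\rfloor$ corners lie at trivalent vertices. The number of such corners is $d(n+|X|_R-|X|_L)$, so $n\ge\lfloor\ell/3\lambda\rfloor-\ell^{2/3}$.

For the upper bound, extend $X$ to an infinite random word. After an initial run of $L$'s, this is a product of independent {\em syllables} $R^aL^b$, where each pair $a,b\ge1$ has probability $2^{-a-b}$. Put $k=\lfloor(\log\ell)/8\rfloor$. Skip syllables until one has $a\ge4$, write that syllable together with the next $k-1$ as $R^3u$, and repeat. This expresses the infinite word as
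$$z_1R^3u_1\,z_2R^3u_2\cdots.$$
The $u_i$ are independent, and take each value $v$ consisting of $k$ syllables with probability $2^{-|v|}$. This distribution is invariant under transposition. The $z_i$ are independent, and identically distributed for $i\ge2$, with finite mean lengths and distributions not depending on $\ell$. Each $u_i$ is followed by $R$. The subwords $Ru_iR$ are disjoint, with a further $R$ between consecutive ones.

At most $\ell/2k$ of the $Ru_iR$ lie in $X$. Match as many of these as possible in transposed pairs. For $v\ne v^T$, the number of occurrences of $v$ minus the number of occurrences of $v^T$ among $u_1,\dots,u_j$ is a mean zero random walk in $j$, with step variance $2^{1-|v|}$. By Doob's inequality its maximal absolute value over $j\le\ell$ has expectation at most $3\sqrt{\ell\,2^{-|v|}}$. For $v=v^T$ at most one copy is unmatched, and the probability that $v$ occurs is at most $\sqrt{\ell\,2^{-|v|}}$. So the expected number of unmatched words is at most
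$$3\sqrt\ell\,\sum_v2^{-|v|/2}=3\sqrt\ell\,(1+\sqrt2)^{2k}\le3\ell^{3/4}.$$

With probability tending to $1$, there are thus at most $\ell^{4/5}$ unmatched words, and no run in $X$ is longer than $2\log_2\ell$. In that event each $u_i$, including a final incomplete one, contributes $O(\log^2\ell)$ letters to $X$. By the law of large numbers, the words $z_iR^3$ with $i\le \ell/2k+1$ have total length $O(\ell/\log\ell)$ with probability tending to $1$. Lemma~\ref{pairing_lemma} now applies with $\ell'=O(\ell/\log\ell)$.
\end{proof}

We do not know whether $c_1$ and $c_2$ can be taken arbitrarily close to each other.

\subsection{Stuttering}

A {\em stutter} of $X$ is a run of consecutive exponents $n$ for which $R^nX$ fails to virtually bound, although it does so for a smaller exponent. The longest stutters found in \cite{CL}, \S~5.2 have length $3$, and the existence of longer ones was left open. By Theorem~\ref{threshold_theorem} their length is at most linear in $|X|$. This rate is attained.

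\begin{theorem}
For $m\ge3$ let $X_m=L^mR^2LR^mLR^{m+1}L^{m+1}$, a word of length $4m+6$. Then $R^nX_m$ virtually bounds for $n=1$, but not for $2\le n\le m-1$.
\end{theorem}

\begin{proof}
The word $RX_m$ is the product of $R\,L^m(R^2L)R^m\,L$ and $R^{m+1}L^{m+1}$. Both are foldable by (F1) and (F2), and there is one more $R$ than $L$. So Lemma~\ref{fold_lemma} applies.

Now let $1\le n<m$, and suppose the faces of a modular fatgraph contain $d$ copies of $R^nX_m$. Consecutive $L$'s are opposite consecutive $R$'s, and the runs of $R$'s have lengths $n$, $2$, $m$ and $m+1$. So the $d$ copies of the run $L^{m+1}$ are opposite the $d$ copies of the run $R^{m+1}$, and use them up. Consequently the copies of the run $L^m$ are opposite the copies of the run $R^m$.

Consider a copy of the letter $L$ between $R^m$ and $R^{m+1}$. Since it follows $R^m$, the opposite letter precedes $L^m$, and so is the last letter of a run $R^n$. Since it precedes $R^{m+1}$, the opposite letter follows $L^{m+1}$, and so is the first letter of that run. Therefore $n=1$.
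\end{proof}

\end{document}
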